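\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tp}{{\sf T}}
\newcommand{\defi}[1]{\textit{#1}}
\DeclareMathOperator{\ind}{IND}
\DeclareMathOperator{\thb}{TH}
\DeclareMathOperator{\clique}{QIND}
\DeclareMathOperator{\hoff}{Hoff}

\title[The Hoffman bound for the recursive theta body]{A short proof of the
  Hoffman bound for the recursive theta body}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Castro-Silva, Oliveira, Slot, and Vallentin defined the theta body of a
  uniform hypergraph and proved that the resulting bound for the
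  independence number is never worse than the high-dimensional Hoffman
  bound of Filmus, Golubev, and Lifshitz.  We give a short, self-contained
  proof of this theorem, in which the induction step is one application of
  Rayleigh's inequality to the Gram vectors of a feasible matrix.  The
  clique inequalities for the theta body, previously proved by a separate
  induction, follow as a special case.
\end{abstract}

\maketitle


\section{Introduction}

Hoffman's ratio bound estimates the independence number of a regular graph
by means of the smallest eigenvalue of its adjacency matrix (see
Haemers~\cite{Haemers2021} for its history).
Lovász~\cite[Theorem~9]{Lovasz1979} proved that his theta number, the
optimal value of a semidefinite program, lies between the independence
number and this estimate.

Both bounds have been carried over to uniform hypergraphs by recursion
through links.  For the Hoffman bound this was done by Filmus, Golubev, and
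Lifshitz~\cite{FilmusGL2021}.  For the theta number, together with the
theta body of Grötschel, Lovász, and Schrijver~\cite{GrotschelLS1986}, it
was done by Castro-Silva, Oliveira, Slot, and
Vallentin~\cite{CastroOSV2023}, who also proved that the two extensions
compare in the same way as they do for graphs.
\medbreak

We give a short proof of this comparison theorem and show that it contains
the clique inequalities for the theta body.


\subsection{The theta body of a hypergraph}

Fix~$r \geq 1$ and an $r$-uniform hypergraph~$H = (V, E)$ on a finite
set~$V$.  A subset of~$V$ is \defi{independent} if none of its $r$-subsets
is an edge, and it is a \defi{clique} if all of them are.  We
write~$\ind(H)$ for the convex hull of the characteristic functions of the
independent sets, and~$\clique(H)$ for the set of all~$f \in [0,1]^V$ that
satisfy the \defi{clique inequality} $f(C) \leq r-1$ for each clique~$C$.

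For~$r \geq 2$, the \defi{link}~$H_a$ of a vertex~$a$ is the
$(r-1)$-uniform hypergraph whose edges are the sets~$e \setminus \{a\}$
with~$a \in e \in E$.  Its vertex set~$V_a$ is the union of these edges.

\begin{definition}[\cite{CastroOSV2023}]\label{def:theta}
If~$r = 1$, the \defi{theta body} of~$H$ is~$\thb(H) = \ind(H)$.
If~$r \geq 2$, call a symmetric matrix~$F \in \R^{V \times V}$ with
diagonal~$f$ \defi{feasible} when
\begin{enumerate}
\item[(i)] $R(F) = \begin{pmatrix} 1 & f^\tp\\ f & F\end{pmatrix}$ is
  positive semidefinite, and
\item[(ii)] $F_a[V_a] \in f(a) \thb(H_a)$ for every~$a \in V$
  with~$V_a \neq \emptyset$,
\end{enumerate}
where~$F_a[V_a]$ is row~$a$ of~$F$ restricted to~$V_a$.  The \defi{theta
  body} $\thb(H)$ is then the set of diagonals of feasible matrices.
\end{definition}

For~$w \in \R^V$, the \defi{weighted independence number}~$\alpha(H, w)$
and the \defi{theta number}~$\vartheta(H, w)$ are the maxima of~$w^\tp f$
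over~$\ind(H)$ and over~$\thb(H)$, respectively.


\subsection{The Hoffman bound and the clique inequalities}

A probability measure~$\mu$ on the edges of~$H$ defines a weighted
hypergraph~$X = (V, \mu)$ and a probability measure~$\mu^{(1)}$ on the
vertices.  The Hoffman bound~$\hoff(X)$, recalled in~\S\ref{sec:hoffman},
is computed from the smallest eigenvalues of~$X$ and of its iterated links.
We prove in Theorem~\ref{thm:hoffman} and Corollary~\ref{cor:clique} that
\[
  \alpha(H, \mu^{(1)}) \leq \vartheta(H, \mu^{(1)}) \leq \hoff(X)
  \qquad\text{and}\qquad
  \ind(H) \subseteq \thb(H) \subseteq \clique(H).
\]
These are Theorems~3.1 and~2.1 of~\cite{CastroOSV2023}.

The argument is geometric.  A feasible matrix places the vertices of~$H$ on
a sphere of diameter~$1$, with vertex~$a$ at height~$f(a)$ above the south
pole.  The link constraints force adjacent vertices to be far apart on
average, and by Rayleigh's inequality the vertices must then be far on
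average from every point of space.  But if their mean height is~$t$, then
their mean squared distance to the point of the axis at height~$t$ is
only~$t(1-t)$.  So~$t$ cannot be large.


\subsection{Earlier work}

The only other proof of the comparison theorem that we know is the one by
Castro-Silva, Oliveira, Slot, and Vallentin~\cite[\S3]{CastroOSV2023}.  We
keep its induction through links, which goes back to Filmus, Golubev, and
Lifshitz~\cite{FilmusGL2021}, and its way of averaging the link
constraints.  That proof goes on to take a Schur complement, to choose one
eigenbasis for the feasible matrix and another for the adjacency operator,
and to expand the first in the second.  All of this is replaced here by the
single chain of inequalities~\eqref{eq:chain}.  The earlier proof also
relies on Lovász's theorem for the case~$r = 2$.  Ours starts from the
trivial case~$r = 1$, so it proves that theorem, with arbitrary nonnegative
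edge weights, along the way.  Finally, we do not ask every edge to have
positive measure, and this makes a second induction for the clique
inequalities unnecessary.

The tools are classical.  Godsil and Newman~\cite{GodsilN2008} derive
Hoffman-type bounds for graphs by evaluating the Laplacian form at the
centered characteristic function of an independent set, and our test
function is a vector-valued version of theirs.  Applying an eigenvalue
inequality to each coordinate of a vector-valued function is a standard
device, familiar from the study of metric embeddings (see Linial, London,
and Rabinovich~\cite{LinialLR1995}).  Our induction hypothesis bounds~$1-t$
from below, as in Tokushige's account~\cite{Tokushige2021} of the Hoffman
bound for independent sets of $3$-uniform hypergraphs.  For irregular
graphs, the theta number has been compared with other eigenvalue bounds by
de Klerk, Newman, Pasechnik, and Sotirov~\cite{KlerkNPS2009} and by Hu,
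Zhou, and Bu~\cite{HuZB2026}.


\subsection{Notation}

The characteristic function of~$S \subseteq V$ is~$\chi_S$, and~$f(S)$ is
the sum of~$f$ over~$S$.  The letters~$a$ and~$b$ stand for fixed vertices,
$x$ and~$y$ stand for random vertices, and~$\Ex$ denotes expectation.  Empty
products equal~$1$.


\section{Gram vectors and the theta body}\label{sec:gram}

Let~$F$ be a feasible matrix with diagonal~$f$.  Being positive
semidefinite, $R(F)$ is the Gram matrix of vectors~$u$ and~$v_a$,
$a \in V$, in some Euclidean space:
\begin{equation}\label{eq:gram}
  \|u\|^2 = 1,\qquad u \cdot v_a = \|v_a\|^2 = f(a),\qquad
  v_a \cdot v_b = F(a, b).
\end{equation}
Thus every~$v_a$ lies on the sphere with poles~$0$ and~$u$.

The following routine facts are from~\cite[Theorem~2.1]{CastroOSV2023}; we
include a proof for completeness.

\begin{lemma}\label{lem:basic}
  If~$H$ is an $r$-uniform hypergraph, then~$\thb(H)$ is a compact convex
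  subset of~$[0,1]^V$ that contains~$\ind(H)$.
\end{lemma}

\begin{proof}
This is clear for~$r = 1$, so let~$r \geq 2$ and assume that the lemma
holds for the links.  By~\eqref{eq:gram} we have
$\|v_a\|^2 = u \cdot v_a \leq \|v_a\|$, hence~$\|v_a\| \leq 1$.  A feasible
matrix therefore has its entries in~$[-1, 1]$ and its diagonal
in~$[0,1]^V$.  Each set $\{\, (s, sg) : s \geq 0,\ g \in \thb(H_a)\,\}$ is
closed and convex, since~$\thb(H_a)$ is compact and convex.  So the
feasible matrices form a compact convex set, and so do their diagonals.

If~$I$ is independent, then~$\chi_I \chi_I^\tp$ is feasible.  Indeed,
$R(\chi_I \chi_I^\tp) = (1; \chi_I)(1; \chi_I)^\tp$; the rows indexed by
vertices outside~$I$ vanish; and for~$a \in I$ the set~$I \cap V_a$ is
independent in~$H_a$.  Hence~$\chi_I \in \thb(H)$.
\end{proof}


\section{Comparison with the Hoffman bound}\label{sec:hoffman}

A \defi{weighted $r$-uniform hypergraph} $X = (V, \mu)$ consists of a finite
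set~$V$ and a probability measure~$\mu$ on its $r$-subsets.  A \defi{face}
of~$X$ is a subset of a set of positive measure.  The \defi{link} of a
face~$\sigma$ with~$|\sigma| < r$ is~$X_\sigma = (V, \mu_\sigma)$,
where~$\mu_\sigma$ is the distribution of~$e \setminus \sigma$ when~$e$ is
drawn from~$\mu$ conditioned on~$\sigma \subseteq e$.  We
abbreviate~$X_{\{a\}}$ and~$\mu_{\{a\}}$ to~$X_a$ and~$\mu_a$.

Draw a set from~$\mu$ and list its elements in uniformly random order.
Let~$x$ be the first element and, if~$r \geq 2$, let~$y$ be the second.
The distribution of~$x$ is denoted by~$\mu^{(1)}$.  The pairs~$(x, y)$
and~$(y, x)$ have the same distribution, and given~$x = a$ the distribution
of~$y$ is~$\mu_a^{(1)}$.

For~$r \geq 2$, the \defi{normalized adjacency operator}~$T_X$ acts on real
functions on the support of~$\mu^{(1)}$ by
$(T_X \phi)(a) = \Ex[\phi(y) \mid x = a]$.  It is self-adjoint for the
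inner product $(\phi, \psi) = \Ex[\phi(x)\psi(x)]$, because
$(T_X\phi, \psi) = \Ex[\phi(y)\psi(x)]$.  Let~$\lambda(X)$ be its smallest
eigenvalue.  As~$x \neq y$, the trace of~$T_X$ is zero, and
so~$\lambda(X) \leq 0$.

Rayleigh's inequality $(T_X\phi, \phi) \geq \lambda(X) (\phi, \phi)$ can be
written as
\begin{equation}\label{eq:rayleigh}
  \tfrac12 \Ex \|\phi(x) - \phi(y)\|^2 \leq (1 - \lambda(X))\,
  \Ex \|\phi(x)\|^2,
\end{equation}
since the left-hand side is~$(\phi, \phi) - (T_X\phi, \phi)$.  Adding over
coordinates shows that~\eqref{eq:rayleigh} also holds when~$\phi$ takes
values in a Euclidean space.

For~$0 \leq i \leq r-2$, let~$\lambda_i(X)$ be the minimum
of~$\lambda(X_\sigma)$ over the faces~$\sigma$ of size~$i$; in
particular,~$\lambda_0(X) = \lambda(X)$.  The \defi{Hoffman bound} of
Filmus, Golubev, and Lifshitz~\cite{FilmusGL2021} is
\[
  \hoff(X) = 1 - \frac{1}{P(X)},\qquad\text{where}\qquad
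  P(X) = \prod_{i=0}^{r-2} (1 - \lambda_i(X)).
\]
Every factor of~$P(X)$ is at least~$1$.  If~$r \geq 2$ and~$a$ is in the
support of~$\mu^{(1)}$, then $(X_a)_\sigma = X_{\sigma \cup \{a\}}$
gives~$\lambda_i(X_a) \geq \lambda_{i+1}(X)$ for~$0 \leq i \leq r-3$, and so
\begin{equation}\label{eq:links}
  P(X_a) \leq \frac{P(X)}{1 - \lambda(X)}.
\end{equation}

\begin{theorem}\label{thm:hoffman}
  If~$H = (V, E)$ is an $r$-uniform hypergraph for some~$r \geq 1$ and
  if~$X = (V, \mu)$ is a weighted $r$-uniform hypergraph with~$\mu$
  supported within~$E$, then
  \[
    \alpha(H, \mu^{(1)}) \leq \vartheta(H, \mu^{(1)}) \leq \hoff(X).
  \]
\end{theorem}

When~$E$ equals the support of~$\mu$, the left-hand side is by definition
the independence number~$\alpha(X)$, and for~$r \geq 2$ the statement is
exactly that of~\cite[Theorem~3.1]{CastroOSV2023}.

\begin{proof}
The first inequality follows from Lemma~\ref{lem:basic}.  For the second,
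take~$f \in \thb(H)$ and put~$t = (\mu^{(1)})^\tp f = \Ex f(x)$.  We show by
induction on~$r$ that
\[
  1 - t \geq 1 / P(X).
\]
This holds if~$t = 0$, since~$P(X) \geq 1$.  That settles the case~$r = 1$,
in which~$\{x\}$ is always an edge and so~$f(x) = 0$.  Assume then
that~$r \geq 2$ and~$t > 0$.  Let~$F$ be a feasible matrix with
diagonal~$f$, with Gram vectors as in~\eqref{eq:gram}, and
write~$\rho = 1 - \lambda(X)$.

For~$a$ in the support of~$\mu^{(1)}$, the measure~$\mu_a$ is supported on
edges of~$H_a$, so we may take~$V_a$ as the vertex set of~$X_a$.
Moreover,~$F_a[V_a] = f(a) g$ for some~$g \in \thb(H_a)$.  The induction
hypothesis and~\eqref{eq:links} give
\[
  \Ex[f(x) - F(x, y) \mid x = a]
  = f(a) \bigl(1 - (\mu_a^{(1)})^\tp g\bigr)
  \geq \frac{f(a)}{P(X_a)} \geq \frac{\rho f(a)}{P(X)}.
\]
Average over~$a$, then apply~\eqref{eq:rayleigh} to~$\phi(a) = v_a - tu$:
\begin{equation}\label{eq:chain}
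  \frac{\rho t}{P(X)} \leq \Ex[f(x) - F(x, y)]
  = \tfrac12 \Ex\|v_x - v_y\|^2
  \leq \rho\, \Ex\|v_x - tu\|^2 = \rho t (1 - t).
\end{equation}
The two equalities come from~\eqref{eq:gram}, which gives
\[
  \|v_x - v_y\|^2 = f(x) + f(y) - 2F(x, y)\quad\text{and}\quad
  \|v_x - tu\|^2 = f(x) - 2tf(x) + t^2,
\]
and from~$\Ex f(x) = \Ex f(y) = t$.  Dividing~\eqref{eq:chain}
by~$\rho t$ completes the induction.
\end{proof}


\section{The clique inequalities}\label{sec:clique}

Each probability measure on the edges of~$H$ thus gives a valid inequality
for~$\thb(H)$.  The uniform measure on the edges inside a clique gives the
clique inequality.

\begin{corollary}\label{cor:clique}
  If~$H$ is an $r$-uniform hypergraph, then
  $\ind(H) \subseteq \thb(H) \subseteq \clique(H)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:basic}, it remains to show that~$f(C) \leq r-1$
for~$f \in \thb(H)$ and for a clique~$C$ of size~$n \geq r$.  Let~$\mu$ be
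uniform on the $r$-subsets of~$C$ and put~$X = (V, \mu)$.  For a
face~$\sigma$ of size~$i \leq r-2$, the operator~$T_{X_\sigma}$ is the
adjacency matrix of the complete graph on~$C \setminus \sigma$ divided
by~$n-i-1$.  Hence~$\lambda_i(X) = -1/(n-i-1)$ and
\[
  P(X) = \prod_{i=0}^{r-2} \frac{n-i}{n-i-1} = \frac{n}{n-r+1}.
\]
Since~$\mu^{(1)}$ is uniform on~$C$, Theorem~\ref{thm:hoffman} gives
$f(C)/n \leq \hoff(X) = (r-1)/n$.
\end{proof}


\end{document}
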